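\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gc}{gc}

\begin{document}

\title{On the longest geodesic cycle of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cycle $C$ in a graph $G$ is geodesic if any two of its vertices are as far apart in $G$ as they are in $C$. Benjamini, Hoppen, Ofek, Pra\l{}at and Wormald left open whether a random $d$-regular graph has a geodesic cycle of length asymptotic to $\log_{d-1} n$. We show that it does, and we find the length of the longest geodesic cycle: it takes one of two explicit consecutive values of the form $2\log_{d-1}n+O(1)$, with explicit probabilities. We also find the exact length for most binomial random graphs, including those of constant average degree larger than one.
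\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A cycle $C$ in a graph $G$ is \textbf{geodesic} (or isometric) if
$$
\dist_G(x,y)=\dist_C(x,y) \qquad \text{for all } x,y\in V(C).
$$
We write $\gc(G)$ for the length of a longest geodesic cycle of $G$. This parameter measures the largest circle contained in the metric space of $G$, and so it is an obstruction to $G$ being tree-like. It has been studied from the algorithmic point of view~\cite{Lok}, and the lengths of geodesic cycles are used to compare social networks with random models~\cite{Sti}. Being geodesic depends on the whole graph and can be destroyed by adding an edge far from the cycle. For this reason, results on the lengths of ordinary cycles in random graphs (see, for example,~\cite{AKL}) say little about it.

\bigskip

We consider two models on the vertex set $[n]$. The \textbf{random regular graph} $\cG_{n,d}$ is uniformly distributed over simple $d$-regular graphs, where $d\ge3$ is fixed and $dn$ is even. In the \textbf{binomial random graph} $\cG(n,p)$, edges are present independently with probability $p$; in this model we put $d=np$. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if it has probability $1-o(1)$ as $n\to\infty$. Logarithms without a base are natural. The length of a cycle is always written as
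$$
L=2k+\sigma, \qquad \sigma\in\{0,1\}.
$$

Benjamini, Hoppen, Ofek, Pra\l{}at and Wormald~\cite{BHOPW} found cycles of length about $2\log_{d-1}n$ in $\cG_{n,d}$ that are geodesic up to an additive error $\log_{d-1}\log_{d-1}n+\omega(n)$, for any $\omega(n)\to\infty$. (See~\cite{Tucci} for an application.) They left open whether a.a.s.\ there is even one truly geodesic cycle of length asymptotic to $\log_{d-1}n$. For supercritical $\cG(n,p)$, Li and Shi~\cite{LS} obtained geodesic cycles of length about $(2-\eps)\log_d n$. The only earlier upper bound that we know of is $\gc(G)\le 2D+1$, where $D$ is the largest diameter of a component. We shall see that this bound is too large by an unbounded additive term for $\cG_{n,d}$, and by a constant factor for $\cG(n,p)$ with fixed $d>1$.

\bigskip

Our first theorem settles the problem for random regular graphs.

\begin{theorem}\label{thm:reg}
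Fix $d\ge3$, put $b=d-1$, and let $G\in\cG_{n,d}$. Define
$$
\rho_{2k}=\frac{b^{k-1}}{2n},\qquad \rho_{2k+1}=\frac{b^{k}}{dn},\qquad
\nu_L=\frac{\left(b\,e^{-\rho_L}\right)^L}{2L}.
$$
Let $L^*$ be the largest $L$ such that $\rho_L\le\log b$, that is,
$$
L^*=\max\Big\{2\lfloor\log_b(2n\log b)\rfloor+2,\ 2\lfloor\log_b(dn\log b)\rfloor+1\Big\}.
$$
\begin{itemize}
\item[(i)] A.a.s.\ $\gc(G)\in\{L^*-1,L^*\}$.
\item[(ii)] $\Prob(\gc(G)=L^*)=1-\exp(-\nu_{L^*})+o(1)$.
\item[(iii)] If $\omega(n)\to\infty$, then a.a.s., simultaneously for all $\omega(n)\le L<L^*$, the number of geodesic cycles of length $L$ is $(1+o(1))\nu_L$. In particular, all of these lengths occur.
\end{itemize}
\end{theorem}

Our second theorem gives a sharp threshold for each value of $\gc$ in the binomial model.

\begin{theorem}\label{thm:bin}
Let $G\in\cG(n,p)$ and $d=np$. Assume one of the following.
\begin{itemize}
\item[(i)] $d\to\infty$ and $p\le1/2$. In this case put $c_0=2\log d$ and $c_1=\log d$.
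\item[(ii)] $d>1$ is fixed. In this case let $c_0,c_1$ be the positive constants, depending only on $d$, that are defined in Lemma~\ref{lem:constants}.
\end{itemize}
Fix $\eps\in(0,1)$, and let $L^{\pm}$ be the largest $L=2k+\sigma$ such that $d^{k-1}\le(1\pm\eps)c_\sigma n$. Then a.a.s.
$$
L^-\le\gc(G)\le L^+ .
$$
In particular, a.a.s.\ $\gc(G)=2\log_d n+O(1)$.
\end{theorem}

\textbf{Remark.} In Theorem~\ref{thm:reg} we have $\nu_{L^*}\ge L^*/2$ unless $\rho_{L^*}$ is within $2\log L^*/L^*$ of $\log b$. Hence a.a.s.\ $\gc(G)=L^*$ as $n\to\infty$ outside a set of density zero. In Theorem~\ref{thm:bin} we have $L^-=L^+$ unless some power of $d$ is within a factor $1\pm\eps$ of $c_0n$ or of $c_1n$.

\bigskip

The starting point of our proofs is an idea of Mitsche and Pra\l{}at~\cite{MP}. To determine the hyperbolicity of $\cG(n,p)$, they look for four equally spaced vertices on a cycle whose mutual distances are not shortened by the rest of the graph. The probability that the relevant neighbourhoods avoid each other may be a negative power of $n$. They compute it up to a factor $1+o(1)$, and the second moment method shows that some of the many candidates succeed. We carry out this plan for all vertices of a cycle at once, and up to the point where the first moment vanishes.

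This needs two further tools. For regular graphs, we use the breadth-first exploration of~\cite{BF,BHOPW}, but run it under a measure that excludes the unwanted edges (Lemma~\ref{lem:avoid}). For binomial graphs, we use a variant of Janson's inequality (Lemma~\ref{lem:decor}) which shows that two rare events are asymptotically independent without evaluating their probabilities. The appearance of branching process limits in the law of distances is well known; see~\cite{HHM,RW}.

\section{Preliminaries}\label{sec:prel}

Let $H$ be a graph or multigraph. An \textbf{$H$-link} is a path that has two distinct ends in $V(H)$, no internal vertex in $V(H)$, and no edge in $E(H)$. A \textbf{shortcut} of a cycle $C$ is a $C$-link whose length is less than the distance in $C$ between its ends. Cutting a path at its visits to $C$ shows that \emph{a cycle is geodesic if and only if it has no shortcut}.

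Since $\gc(G)\le2D+1$, the following result allows us to consider only lengths $L=O(\log n)$.

\begin{lemma}[\cite{BF,CL}]\label{lem:diam}
Let $G\in\cG_{n,d}$ with $d\ge3$ fixed, or $G\in\cG(n,p)$ with $\liminf np>1$. There is a constant $K$ such that a.a.s.\ every component of $G$ has diameter at most $K\log n$.
\end{lemma}

We study $\cG_{n,d}$ through the \textbf{pairing model} (see~\cite{W}). Each vertex owns $d$ points, and a uniformly random perfect matching of the $dn$ points gives the edges of a multigraph. This multigraph is simple with probability bounded away from zero, and conditionally on being simple it is distributed as $\cG_{n,d}$. Paths and cycles are regarded as sets of pairs of points. Loops and double edges are cycles of lengths $1$ and $2$, and they are always geodesic. In this model $b=d-1$.

There are $(n)_L(db)^L/(2L)$ possible cycles of length $L$, and $s=O(\log n)$ given disjoint pairs are all present with probability $(1+O(s^2/n))(dn)^{-s}$. So, for fixed $r$, the expected number of $r$-tuples of vertex-disjoint cycles of lengths $L_1,\dots,L_r=O(\log n)$ is
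\begin{equation}\label{eq:cycles}
\left(1+O\left(\frac{\log^2n}{n}\right)\right)\prod_{i=1}^r\frac{b^{L_i}}{2L_i}.
\end{equation}

Next we count overlapping cycles. Let $H$ be a union of vertex-disjoint cycles, and let $C'$ be a cycle that meets $H$ but is not contained in it. Cut $C'$ at its vertices in $H$ and discard the edges of $H$. We call the remaining pieces \textbf{ears}. (If $C'$ meets $H$ in a single vertex, then the only ear is closed.) If there are $j$ ears, of total length $\tau$, then $j\ge1$ and $C'$ has $\tau-j$ vertices outside $H$.

\begin{lemma}\label{lem:ears}
Let $H$ be as above, and suppose that $|V(H)|$ and $L$ are $O(\log n)$. Given that $H$ is present, the expected number of cycles of length $L$ with $j\ge 1$ ears of total length $\tau$ is at most
$$
\left(\frac{K\log^3n}{n}\right)^j\theta^{\tau}
$$
for some constant $K$. Here $\theta=b$ in the pairing model and $\theta=d$ in $\cG(n,p)$.
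\end{lemma}
\begin{proof}
List the ears in cyclic order. For each of them, there are $O(\log^3n)$ ways to choose its ends, its length, and the arc of $H$ leading to the next ear. An ear of length $\ell$ with given ends contributes a factor of at most $n^{\ell-1}p^\ell=d^\ell/n$ in $\cG(n,p)$. In the pairing model the factor is at most $d^2(ndb)^{\ell-1}(dn-O(\log n))^{-\ell}=O(b^\ell/n)$.
\end{proof}

For $\cG(n,p)$ we need some correlation inequalities. We identify a path with its edge set. If $\cP$ is a family of non-empty sets of edges of $K_n$, let $A(\cP)$ be the event that $G$ contains no member of $\cP$. Put
$$
\mu(\cP)=\sum_{P\in\cP}p^{|P|},\qquad
\Delta(\cP,\cP')=\sum_{\substack{P\in\cP,\ P'\in\cP'\\ P\ne P',\ P\cap P'\ne\emptyset}}p^{|P\cup P'|}.
$$
We call $\mu(\cP)$ the \textbf{weight} of $\cP$. Harris's inequality says that two decreasing events are positively correlated, and that a decreasing and an increasing event are negatively correlated. It gives the lower bound in the next lemma; the upper bound is Janson's inequality.

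\begin{lemma}[\cite{JLR}, Section 2.2]\label{lem:janson}
With $\mu=\mu(\cP)>0$ and $\Delta=\Delta(\cP,\cP)$,
$$
e^{-\mu/(1-p)}\le\Prob(A(\cP))\le e^{-\mu^2/(\mu+\Delta)}\le e^{-\mu+\Delta}.
$$
\end{lemma}

When $d$ is fixed, these bounds will differ by a power of $n$. The following inequality involves only the overlaps \emph{between} two families. Its proof combines the standard coordinate-by-coordinate interpolation for a covariance with Harris's inequality, used as in Boppana and Spencer's proof of Janson's inequality~\cite{BS}.

\begin{lemma}\label{lem:decor}
If $\cP$ and $\cP'$ are disjoint families whose members have at most $k$ edges, then
$$
\Prob\big(A(\cP)\cap A(\cP')\big)\le\Prob(A(\cP))\,\Prob(A(\cP'))\exp\left(\frac{k\,\Delta(\cP,\cP')}{1-p}\right).
$$
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_N$ be the edges of $K_n$, and let $G'$ be an independent copy of $G$. Let $G_r$ agree with $G$ on $e_1,\dots,e_r$ and with $G'$ elsewhere. Put $\psi_r=\Prob(G\in A(\cP),\,G_r\in A(\cP'))$. We have to compare $\psi_N$ with $\psi_0$.

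Fix $r\ge1$. Let $a_0$ and $a_1$ be the indicators of $G-e_r\in A(\cP)$ and $G+e_r\in A(\cP)$. Define $a_0'$ and $a_1'$ in the same way from $G_r$ and $\cP'$. Averaging over the state of $e_r$ in $G$ and $G'$ gives
$$
\psi_r-\psi_{r-1}=p(1-p)\,\E[(a_0-a_1)(a_0'-a_1')],\qquad \psi_{r-1}\ge(1-p)^2\,\E[a_0a_0'].
$$
If $(a_0-a_1)(a_0'-a_1')\neq0$, then $a_0a_0'=1$, and there are $P\in\cP$ and $P'\in\cP'$, both containing $e_r$, such that $P-e_r\subseteq G$ and $P'-e_r\subseteq G_r$. For given $P,P'$, the last event is increasing in $(G,G')$ and has probability at most $p^{|P\cup P'|-1}$. Since $a_0a_0'$ is decreasing, Harris's inequality yields
$$
\psi_r\le\psi_{r-1}\Big(1+\frac1{1-p}\sum_{P,P':\ e_r\in P\cap P'}p^{|P\cup P'|}\Big).
$$
Multiply these inequalities, noting that each pair $(P,P')$ appears for at most $k$ values of $r$.
\end{proof}

We now define the constants of Theorem~\ref{thm:bin}(ii). Fix $d>1$. Let $Z_h$ be the size of generation $h$ in a Galton--Watson process with Poisson$(d)$ offspring. The limit $W=\lim Z_h/d^h$ exists almost surely and has mean $1$. Moreover, $\Prob(W=0)$ is the extinction probability $\eta\in(0,1)$, which satisfies $\eta=e^{-d(1-\eta)}$ (see~\cite{AN}). Let $W_i,W_j'$ be independent copies of $W$. For $\sigma\in\{0,1\}$, $m\ge1$ and $\lambda\ge0$, put $\delta_\sigma(i,j)=\max\{i-j,\,j-i-\sigma\}$ and
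$$
T_{\sigma,m}=\frac d{d-1}\sum_{i,j=1}^m d^{-\delta_\sigma(i,j)}W_iW_j',\qquad
\varphi_{\sigma,m}(\lambda)=-\frac1{2m}\log\E\, e^{-\lambda T_{\sigma,m}}.
$$

\begin{lemma}\label{lem:constants}
The limit $\varphi_\sigma(\lambda)=\lim_{m}\varphi_{\sigma,m}(\lambda)$ exists and equals $\sup_m\varphi_{\sigma,m}(\lambda)$. There is a unique $c_\sigma\in(0,\infty)$ with $\varphi_\sigma(c_\sigma)=\log d$. We have $\varphi_\sigma(\lambda)<\log d$ for $\lambda<c_\sigma$ and $\varphi_\sigma(\lambda)>\log d$ for $\lambda>c_\sigma$.
\end{lemma}
\begin{proof}
The variable $T_{\sigma,m+m'}$ is at least the sum of independent copies of $T_{\sigma,m}$ and $T_{\sigma,m'}$. So $m\varphi_{\sigma,m}$ is superadditive, and the first statement is Fekete's lemma. By Jensen's inequality, $0\le\varphi_{\sigma,m}(\lambda)\le\lambda\E T_{\sigma,m}/(2m)=O(\lambda)$, uniformly in $m$. Each $\varphi_{\sigma,m}$ is concave and non-decreasing. Hence $\varphi_\sigma$ is continuous, concave and non-decreasing, with $\varphi_\sigma(0)=0$. Such a function increases strictly as long as it is below its supremum, so it is enough to show that $\sup\varphi_\sigma>\log d$.

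As $\lambda\to\infty$, we have $\E e^{-\lambda T_{\sigma,m}}\to\Prob(T_{\sigma,m}=0)\le2\eta^m$. Therefore $\sup\varphi_\sigma\ge\frac12\log(1/\eta)$. The inequality $\log x<\sqrt x-1/\sqrt x$, valid for $x>1$, gives $d(1-\eta)=\log(1/\eta)<(1-\eta)/\sqrt\eta$. Thus $d<\eta^{-1/2}$, as required.
\end{proof}

The densest binomial graphs can be dealt with at once.

\begin{proof}[Proof of Theorem~\ref{thm:bin} for $n^{-1/3}<p\le1/2$]
Here $L^-=L^+=5$ for large $n$. Since $n^2(1-p^2)^{n-2}\to0$, a.a.s.\ the diameter is at most $2$, and so $\gc(G)\le5$. On the other hand, $K_n$ contains $\Omega(n^2)$ edge-disjoint copies of $K_5$. Independently, the vertex set of each induces a $5$-cycle in $G$ with probability at least $p^5/32=\Omega(n^{-5/3})$. So a.a.s.\ there is an induced $5$-cycle, and it is geodesic.
\end{proof}

The rest of Theorem~\ref{thm:bin} is proved in Section~\ref{sec:bin}. For regular graphs, the work lies in the following moment estimates, which are proved in Section~\ref{sec:reg}.

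\begin{theorem}\label{thm:moments}
Consider the pairing model with $d\ge3$ fixed. Fix $r\ge1$ and $K>0$, and let $1\le L,L_1,\dots,L_r\le2\log_bn+K$. The following hold, uniformly in these lengths.
\begin{itemize}
\item[(i)] The expected number of $r$-tuples $(C_1,\dots,C_r)$ of vertex-disjoint geodesic cycles of lengths $L_1,\dots,L_r$ is $(1+O(n^{-1/3}))\prod_i\nu_{L_i}$.
\item[(ii)] The expected number of ways to choose such an $r$-tuple, together with a geodesic cycle $C'\notin\{C_1,\dots,C_r\}$ of length $L$ that meets some $C_i$, is $O(n^{-1/2})(1+\nu_L)\prod_i\nu_{L_i}$.
\item[(iii)] There is $K_0=K_0(d)$ such that a.a.s.\ no geodesic cycle has length in the interval $[2\log_bn+K_0,\,K\log n]$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $X_L$ be the number of geodesic cycles of length $L$ in the pairing model. For $L\le2\log_bn+O(1)$, parts (i) and (ii) of Theorem~\ref{thm:moments} give
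\begin{equation}\label{eq:var}
\E X_L=(1+O(n^{-1/3}))\nu_L,\qquad \operatorname{Var}X_L=O(\nu_L+n^{-1/3}\nu_L^2).
\end{equation}
The ratio $\rho_{L+1}/\rho_L$ is either $2b/d$ or $d/2$, so it is at least $4/3$. For $L<L^*$ we thus have $\rho_L\le\frac34\log b$ and $\nu_L\ge b^{L/4}/(2L)$. Consequently
$$
\sum_{\omega(n)\le L<L^*}\frac{\operatorname{Var}X_L}{\nu_L^2}=o(1),
$$
and Chebyshev's inequality proves (iii). For $L>L^*$ we have $\nu_L<1/(2L)$, and only $O(1)$ such lengths are below $2\log_bn+K_0$. Markov's inequality, Theorem~\ref{thm:moments}(iii) and Lemma~\ref{lem:diam} show that a.a.s.\ $\gc(G)\le L^*$. This proves (i).

For (ii) we may pass to a subsequence along which $\nu_{L^*}\to\nu\in[0,\infty]$. The cases $\nu=0$ and $\nu=\infty$ follow from~\eqref{eq:var}, so let $0<\nu<\infty$. Note that $\nu_1\to b/2$ and $\nu_2\to b^2/4$. Call a cycle \emph{special} if it is geodesic and has length $1$, $2$ or $L^*$. Let $\cE$ be the event that the special cycles are pairwise vertex-disjoint. By Theorem~\ref{thm:moments}(ii), $\cE$ holds a.a.s.

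Let $Y$ count the $r$-tuples of vertex-disjoint special cycles with a given sequence of lengths. Suppose that $\cE$ fails, and take a tuple counted by $Y$. Either some further special cycle meets the tuple, or there are two intersecting special cycles that are both disjoint from it. Theorem~\ref{thm:moments}(ii), applied with $r$ and with $r+1$, therefore gives $\E[Y1_{\cE^c}]=o(1)$. On $\cE$, the variable $Y$ is a product of falling factorials of $X_1$, $X_2$ and $X_{L^*}$. By Theorem~\ref{thm:moments}(i) and the method of moments, $1_{\cE}\cdot(X_1,X_2,X_{L^*})$ converges in distribution to a triple of independent Poisson variables with means $b/2$, $b^2/4$ and $\nu$. The same then holds for $(X_1,X_2,X_{L^*})$. Hence $\Prob(X_{L^*}=0\mid X_1=X_2=0)\to e^{-\nu}$, which together with (i) proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}}\label{sec:reg}

Throughout this section we work in the pairing model. Let $H$ be a set of disjoint pairs of points, viewed as a multigraph with vertex set $R$. For $x\in R$, let $f_x$ be the number of points of $x$ that are not used by $H$. Let $t:R\times R\to\{0,1,\dots,k\}$ be a symmetric function with $t(x,x)=0$. An $H$-link with ends $x,y$ is \textbf{forbidden} if its length is less than $t(x,y)$. Put
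$$
w(x,y)=\frac1{dn}\sum_{1\le\ell<t(x,y)}b^{\ell-1},\qquad
\mu=\sum_{\{x,y\}\subseteq R}f_xf_y\,w(x,y).
$$

\begin{lemma}\label{lem:avoid}
Fix $K>0$. Suppose that $|R|\le K\log n$, that $b^k\le Kn$, and that $\sum_yw(x,y)\le K$ for every $x\in R$. Then
$$
\Prob(\text{there is no forbidden link}\mid H\text{ is present})=(1+O(n^{-1/3}))\,e^{-\mu},
$$
where the implicit constant depends only on $d$ and $K$.
\end{lemma}

Note that $\mu=O(\log n)$, so $e^{-\mu}$ may be a large negative power of $n$. We prove the lemma by exploring the pairing from $R$.

An \textbf{address} $\alpha$ consists of an unused point of some $x\in R$, followed by a word over $\{1,\dots,b\}$. We call $x$ the \textbf{root} of $\alpha$, and the length of the word its \textbf{depth} $|\alpha|$. The parent of $\alpha$ is obtained by deleting the last letter. Order the addresses by depth, breaking ties in some fixed way. At the start, each unused point of $R$ has itself as an address. A point is \textbf{active} if it has an address and has not been paired. Put $h=\lfloor k/2\rfloor$.

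\medskip
\noindent\textsc{Explore}$(H)$. For each address $\alpha$ of depth at most $h$, in order, do the following.
\begin{enumerate}
\item If no active point has address $\alpha$, skip this address. Otherwise, pair that point with a uniformly chosen other unpaired point.
\item If the chosen point lies in a vertex that has not been reached before, give the other $b$ points of that vertex the addresses $\alpha1,\dots,\alpha b$. The new pair is the \textbf{parent edge} of that vertex.
\item Otherwise the chosen point is active and has some address $\beta$. We say that the \textbf{collision} $(\alpha,\beta)$ occurs.
\end{enumerate}

\medskip
This is a breadth-first search from $R$. The parent edges form trees rooted in $R$, and all edges at vertices within distance $h$ of $R$ are exposed. In particular, every forbidden link is exposed. The number of addresses of depth at most $h+1$ is $M=O(\sqrt n\log n)$.

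Call a pair of addresses $(\alpha,\beta)$, with roots $x$ and $y$, \textbf{bad} if
\begin{itemize}
\item $\alpha<\beta$, and either $|\beta|=0$ or the parent of $\beta$ precedes $\alpha$; and
\item $|\alpha|+|\beta|+1<t(x,y)$.
\end{itemize}
The first condition holds for every collision, and it forces $|\beta|\in\{|\alpha|,|\alpha|+1\}$. A bad collision creates a forbidden link. Let $g_\alpha$ be the number of $\beta$ such that $(\alpha,\beta)$ is bad and both addresses belong to active points at the beginning of step $\alpha$. Finally, put
$$
\Lambda=4dK\sum_{\text{collisions }(\alpha,\beta)}b^{-|\alpha|}.
$$

\begin{claim}\label{cl:count}
In every run of the process, $\mu-\Lambda\le\frac1{dn}\sum_\alpha g_\alpha\le\mu$.
\end{claim}
\begin{proof}
Fix $\{x,y\}$ and $1\le\ell<t(x,y)$. We count the bad pairs with these roots and with $|\alpha|+|\beta|+1=\ell$. There are $f_xf_yb^{2i}$ unordered pairs of addresses of depth $i$ with roots $x$ and $y$. If $\ell=2i+1$, each of them gives one bad pair. If $\ell=2i+2$, each gives $b$ bad pairs: $\alpha$ is the later address, and $\beta$ is a child of the earlier one. In both cases $i\le h$ and the count is $f_xf_yb^{\ell-1}$. So there are exactly $dn\mu$ bad pairs, which gives the upper bound.

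A bad pair $(\alpha,\beta)$ is counted by $g_\alpha$ unless one of its members equals, or descends from, an address $\gamma$ that takes part in a collision. Fix $\gamma$, with root $x$. Given the other root $y$ and the length $\ell$, there are at most two ways to assign the depths, and each gives at most $d\,b^{\ell-1-|\gamma|}$ such pairs. Summing over $\ell$ and $y$, we see that $\gamma$ accounts for at most $2dKb^{-|\gamma|}\cdot dn$ bad pairs. A collision involves two addresses, the second at least as deep as the first, and the lower bound follows.
\end{proof}

Let $\Q$ be the law of the modified process in which, at each step, the partner is chosen uniformly among the points that do not produce a bad collision. Let $N_\alpha=dn-O(M)$ be the number of choices that the original process has at step $\alpha$. For a run without bad collisions, the ratio of its original probability to its $\Q$-probability is
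$$
\Pi=\prod_\alpha\left(1-\frac{g_\alpha}{N_\alpha}\right).
$$
Let $A$ be the event that no forbidden link is exposed. The probability in Lemma~\ref{lem:avoid} is then equal to $\E_\Q[\Pi\,1_A]$. Since $g_\alpha\le M$ and $\mu M/n=O(n^{-1/3})$, Claim~\ref{cl:count} gives
\begin{equation}\label{eq:ratio}
(1-O(n^{-1/3}))\,e^{-\mu}\le\Pi\le(1+O(n^{-1/3}))\,e^{-\mu+\Lambda}.
\end{equation}
Lemma~\ref{lem:avoid} follows from~\eqref{eq:ratio} and the next two claims, which give its upper and its lower bound, respectively.

\begin{claim}
$\E_\Q\, e^\Lambda=1+O(n^{-1/3})$.
\end{claim}
\begin{proof}
At a step of depth $i$ there are $O(b^i\log n)$ active points. So, given the past, a collision has $\Q$-probability $O(b^i\log n/n)$. It multiplies $e^\Lambda$ by $1+O(b^{-i})$. Each step therefore multiplies the expectation by at most $1+O(\log n/n)$, and there are at most $M$ steps.
\end{proof}

\begin{claim}
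$\Q(A)=1-O(n^{-1/3})$.
\end{claim}
\begin{proof}
Suppose that the modified process exposes a forbidden link $P$, with ends $x,y$ and length $\ell$. Assume first that the parent edges of all $\ell-1$ internal vertices of $P$ lie in $P$. The one remaining edge of $P$ is then a collision. Its ends are joined to $x$ and $y$ by paths of parent edges, of total length $\ell-1$. So this collision is bad, which is impossible.

Hence some internal vertex $z$ of $P$ has its parent edge outside $P$. Follow parent edges from $z$ until the next vertex of $R\cup V(P)$. This gives an exposed path $P'$, edge-disjoint from $P$, with both ends in $R\cup V(P)$. Its length $\ell'$ satisfies $1\le\ell'\le\dist(z,R)\le k/2$.

For given $\ell$ and $\ell'$ there are $O(\log^4n)\,(ndb)^{\ell+\ell'-2}$ possibilities for $(P,P')$. A prescribed pair of points can be exposed only at the first step that processes one of them, and it is then chosen with conditional $\Q$-probability at most $1/(dn-O(M))$. So each possibility has $\Q$-probability $O((dn)^{-\ell-\ell'})$. Summing over $\ell<k$ and $\ell'\le k/2$, we get
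$$
\Q(A^c)=O\left(\frac{b^{3k/2}\log^4n}{n^2}\right)=O\left(\frac{\log^4n}{\sqrt n}\right).\qedhere
$$
\end{proof}

We now apply Lemma~\ref{lem:avoid} to cycles. If $C$ has length $L$ and $t=\dist_C$ on $V(C)$, then $(d-2)^2w(x,y)=(d-2)(b^{t(x,y)-1}-1)/(dn)$ for $x\ne y$. A vertex of $C$ sees two vertices at each distance $1,\dots,k-1$, and $1+\sigma$ vertices at distance $k$. Summing the geometric series, we obtain for every $x\in V(C)$
\begin{equation}\label{eq:row}
(d-2)^2\sum_{y\in V(C)}w(x,y)=2\rho_L+O(L/n).
\end{equation}
This also holds, trivially, for $L\le2$. Note that $\rho_L=O(1)$ for $L\le2\log_bn+K$.

\begin{proof}[Proof of Theorem~\ref{thm:moments}(i)]
Condition on $H=C_1\cup\dots\cup C_r$, so that $f_x=d-2$ for all $x\in R$. Let $k=\max_i\lfloor L_i/2\rfloor$, and put $t=\dist_{C_i}$ on each $C_i$. For $x,y$ on different cycles we make two choices.

With $t(x,y)=0$, the absence of forbidden links is necessary for all the cycles to be geodesic. With $t(x,y)=\lceil k/2\rceil$, it is sufficient. Indeed, a shortcut of $C_i$ that avoids the other cycles is a forbidden link. A shortcut that meets another cycle begins and ends with $H$-links between different cycles, and one of these two has length less than $k/2$.

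By~\eqref{eq:row}, both choices satisfy the hypotheses of Lemma~\ref{lem:avoid} for a suitable constant, and both have $\mu=\sum_iL_i\rho_{L_i}+O(\log^2n/\sqrt n)$. It remains to multiply by~\eqref{eq:cycles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(ii)]
Let $H=C_1\cup\dots\cup C_r$, and suppose that $C'$ has $j$ ears of total length $\tau$. We apply Lemma~\ref{lem:avoid} to $H\cup C'$. Put $t=\dist_{C_i}$ on each $C_i$. Put $t(x,y)=\dist_{C'}(x,y)$ if $x,y\in V(C')$ are not both in $V(H)$, and $t(x,y)=0$ for all other pairs. If all $r+1$ cycles are geodesic, then there is no forbidden link.

We have $f_x=d-2$ except at the ends of the ears. There are at most $2j$ of these, and by~\eqref{eq:row} each of them lowers $\mu$ by $O(1)$. Summing~\eqref{eq:row} over the $\tau-j$ vertices of $C'$ outside $H$ counts each pair at most twice. Therefore
$$
\mu\ge\sum_iL_i\rho_{L_i}+(\tau-j)\rho_L-O(j)=\sum_iL_i\rho_{L_i}+\tau\rho_L-O(j).
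$$
By~\eqref{eq:cycles} and Lemmas~\ref{lem:ears} and~\ref{lem:avoid}, the expectation in question is at most $O(\prod_i\nu_{L_i})$ times
$$
\sum_{j\ge1}\sum_{\tau\le L}\left(\frac{O(\log^3n)}{n}\right)^j\left(be^{-\rho_L}\right)^\tau
=O\left(\frac{\log^4n}{n}\right)\max\{1,\,2L\nu_L\}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}(iii)]
Let $k_0$ be the least integer with $(d-2)(b^{k_0-1}-1)/(dn)\ge3\log b$, so that $k_0=\log_bn+O(1)$. Consider a cycle $x_1\dots x_L$ with $k\ge k_0$ and $L\le K\log n$. Put $t(x_i,x_{i+k})=k_0$ for $1\le i\le k$, and $t=0$ for all other pairs. Lemma~\ref{lem:avoid} applies with $k_0$ in place of $k$, and $\mu\ge3k\log b$. So the expected number of geodesic cycles of length $L$ is $O(b^{L-3k})=O(b^{-k})$. The sum of these bounds over $k\ge k_0$ is $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bin}}\label{sec:bin}

It suffices to prove the theorem along a subsequence of any given sequence of values of $n$. In particular, we may assume that $p\le n^{-1/3}$. Throughout this section, the graph $H$ on whose presence we condition has $O(\log n)$ vertices, and all lengths are $O(\log n)$. Links are paths in $K_n$, which may or may not be present in $G$. For $x,y\in V(H)$, the family of $H$-links of length $\ell$ from $x$ to $y$ has weight
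\begin{equation}\label{eq:weight}
\left(1-O(\log^2n/n)\right)d^\ell/n,
\end{equation}
unless $\ell=1$ and $xy\in E(H)$, in which case it is empty. We first bound the overlaps between links.

\begin{lemma}\label{lem:overlap}
Let $P$ be an $H$-link, and let $x,y\in V(H)$. Consider the $H$-links $P'\ne P$ from $x$ to $y$ that have length less than $t$ and share an edge with $P$. The sum of $p^{|P'\setminus P|}$ over these links is $O(d^{t-2}/n)$. If neither $x$ nor $y$ is an end of $P$, then it is $O(d^{t-2}/n^{3/2})$.
\end{lemma}
\begin{proof}
Write $P'=Q_0E_1Q_1\cdots E_jQ_j$, where each $E_i$ is a path with no edge and no internal vertex in $P$, and each $Q_i$ is a subpath of $P$, possibly a single vertex. If $x\notin V(P)$ we let $Q_0=x$, and similarly for $y$. We have $j\ge1$, and the total length of the $E_i$ is at most $t-2$. Once its ends are given, an $E_i$ of length $\ell$ contributes a factor of at most $d^\ell/n$.

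There are $(O(\log n))^{3j+2}$ choices for the $Q_i$ and the lengths of the $E_i$. So the terms with $j\ge2$ add up to $O(d^{t-2}\log^8n/n^2)$.

If $j=1$, then $Q_0$ or $Q_1$ contains an edge, so $x$ or $y$ is an end of $P$. There are at most $s+1$ choices of $(Q_0,Q_1)$ of total length $s$. These terms add up to $\sum_{s\ge1}(s+1)\,O(d^{t-1-s}/n)=O(d^{t-2}/n)$.
\end{proof}

Given $L=2k+\sigma$, we write $\lambda=d^{k-1}/n$.

\begin{corollary}\label{cor:overlap}
\begin{itemize}
\item[(i)] Let $H$ be the union of one or two cycles of length $L$. Let $\cP$ be a family of $H$-links, each of which is a shortcut of one of these cycles. Then $\mu(\cP)=O(L\lambda)$ and $\Delta(\cP,\cP)=O(L\lambda^2/d)$.
\item[(ii)] Let $H$ be arbitrary, and suppose that $d^{k-1}/n=O(\log n)$. Let $\cP_1,\dots,\cP_s$ be families of $H$-links of length less than $k$, such that links from different families have no common end. Then
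$$
\Prob\Big(\bigcap_iA(\cP_i)\Big)\le(1+o(1))\prod_i\Prob(A(\cP_i)).
$$
\end{itemize}
\end{corollary}
\begin{proof}
For a vertex $x$ of a cycle $C$ of length $L$ we have $\sum_{y\in V(C)}d^{\dist_C(x,y)-1}/n=O(\lambda)$. With~\eqref{eq:weight}, this bounds $\mu(\cP)$. With Lemma~\ref{lem:overlap}, it shows that each $P\in\cP$ contributes $p^{|P|}\,O(\lambda/d+L\lambda/(d\sqrt n))$ to $\Delta(\cP,\cP)$. This proves (i).

In (ii), Lemma~\ref{lem:overlap} gives $\sum_{i<i'}\Delta(\cP_i,\cP_{i'})=O(\log^6n/\sqrt n)$. Now apply Lemma~\ref{lem:decor} to $\cP_1\cup\dots\cup\cP_{i-1}$ and $\cP_i$, for $i=2,\dots,s$.
\end{proof}

For fixed $d$, we shall cut a cycle into pairs of opposite arcs of bounded length. The next lemma treats one such pair.

\begin{lemma}\label{lem:block}
Fix $d>1$, $\sigma$ and $m$, and suppose that $d^{k-1}/n\to\lambda_0\in(0,\infty)$. Let $u_1,\dots,u_m$, $v_1,\dots,v_m$ be distinct vertices of $H$, with no edge $u_iv_j$ in $H$. Let $\cB$ consist of the $H$-links from $u_i$ to $v_j$ of length less than $k-\delta_\sigma(i,j)$, for all $i,j$. Then, uniformly in $H$,
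$$
\Prob(A(\cB))=\exp\big(-2m\varphi_{\sigma,m}(\lambda_0)+o(1)\big).
$$
\end{lemma}
\begin{proof}
Call the $u_i$ and the $v_j$ roots. Delete the other vertices of $H$ and all edges between roots; this changes $\Prob(A(\cB))$ by $O(p)$. Fix $h\ge1$, and expose all edges at vertices whose distance from the set of roots is less than $h$. By the usual coupling, the exposed rooted graph converges in total variation to a forest of $2m$ independent Poisson$(d)$ Galton--Watson trees, cut at height $h$. Condition on it being a given forest $F$. Let $U_i$ and $V_j$ be generation $h$ of the trees of $u_i$ and $v_j$, and let $S$ be the union of these $2m$ sets.

A member of $\cB$ that is present in $G$ consists of edges of $F$ and at least one $(H\cup F)$-link with ends in $S$. If it contains two such links, then one of them has length at most $k/2$. The probability that so short a link is present is $O(|S|^2d^{k/2}/n)=o(1)$. If it contains only one, then the rest of it consists of two paths of length $h$ in $F$. So, up to an event of probability $o(1)$, the event $A(\cB)$ coincides with $A(\cB')$, where $\cB'$ consists of the $(H\cup F)$-links from $U_i$ to $V_j$ of length less than $k-\delta_\sigma(i,j)-2h$, for all $i,j$.

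The links in $\cB'$ use only unexposed pairs of vertices. By~\eqref{eq:weight} and Lemma~\ref{lem:overlap},
$$
\mu(\cB')\to\mu_h:=\frac{\lambda_0d}{d-1}\sum_{i,j}d^{-\delta_\sigma(i,j)}\,\frac{|U_i|}{d^h}\,\frac{|V_j|}{d^h},\qquad
\Delta(\cB',\cB')\le\frac{K\mu_h|S|}{d^{2h}}+o(1),
$$
where $K$ does not depend on $h$ or $F$. Apply Lemma~\ref{lem:janson} and average over the Galton--Watson forest. All limit points of $\Prob(A(\cB))$ then lie between
$$
\E\, e^{-\mu_h}\qquad\text{and}\qquad\E\min\big\{1,\exp(-\mu_h+K\mu_h|S|d^{-2h})\big\}.
$$
As $h\to\infty$, almost surely $\mu_h\to\lambda_0T_{\sigma,m}$ and $|S|d^{-2h}\to0$. By bounded convergence, both expressions tend to $\E e^{-\lambda_0T_{\sigma,m}}$. The argument applies to every sequence of graphs $H$, which gives the uniformity.
\end{proof}

Let $C=x_1\dots x_L$. For $0\le a<\lfloor k/m\rfloor$, the $a$th \textbf{block} of $C$ consists of the vertices $u_i=x_{am+i}$ and $v_j=x_{k+am+j}$, where $1\le i,j\le m$. Different blocks are disjoint, and within a block
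$$
\dist_C(u_i,v_j)=k-\delta_\sigma(i,j).
$$
So the family $\cB$ of a block consists of shortcuts of $C$.

Let $q_L$ be the probability that a given cycle of length $L$ is geodesic, conditionally on its presence. Let $X_L$ be the number of geodesic cycles of length $L$. Then
\begin{equation}\label{eq:EX}
\E X_L=\frac{(n)_L\,p^L}{2L}\,q_L=(1+o(1))\frac{d^L}{2L}\,q_L.
\end{equation}
Write $\mu_L$ for the weight of the family of all shortcuts of the cycle. There are $(1+\sigma)L/2$ pairs of vertices at distance $k$ on it. So, if $d\to\infty$ and $k\ge2$, then
\begin{equation}\label{eq:muL}
\frac{\mu_L}{L}=(1+o(1))\frac{1+\sigma}2\,\lambda=(1+o(1))\frac{\lambda}{c_\sigma}\log d.
\end{equation}

\begin{lemma}\label{lem:upper}
A.a.s.\ $\gc(G)\le L^+$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:diam} it suffices to show that $\sum\E X_L=o(1)$, where the sum is over $L^+<L\le K\log n$. For all these lengths $\lambda>(1+\eps)c_\sigma$.

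Suppose that $d\to\infty$. By Corollary~\ref{cor:overlap}(i) and~\eqref{eq:muL}, the family of shortcuts has $\Delta=O(\mu_L^2/(Ld))$. Lemma~\ref{lem:janson} and~\eqref{eq:muL} give
$$
-\log q_L\ge\frac{L}{L/\mu_L+O(1/d)}\ge(1+\eps/2)L\log d.
$$
Thus $\E X_L\le d^{-\eps L/2}$, which is enough.

Suppose that $d$ is fixed, and consider one parity $\sigma$. Let $k_0$ be the least integer with $d^{k_0-1}>(1+\eps)c_\sigma n$. Along a subsequence, $d^{k_0-1}/n\to\lambda_0\in(c_\sigma,\infty)$. By Lemma~\ref{lem:constants}, we can fix $m$ such that $\varphi_{\sigma,m}(\lambda_0)>\log d$. Every relevant length $L$ has $k\ge k_0$. For each block of the cycle, take the family of Lemma~\ref{lem:block} with $k_0$ in place of $k$. Its members are shortcuts. Corollary~\ref{cor:overlap}(ii), again with $k_0$, gives
$$
q_L\le\exp\big(-(\varphi_{\sigma,m}(\lambda_0)-o(1))L\big).
$$
Thus $\E X_L\le e^{-\Omega(L)}$, which is enough since $L^+\to\infty$.
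\end{proof}

From now on $L=L^-$, $X=X_L$ and $q=q_L$. Then $\lambda\le(1-\eps)c_\sigma$, and $L\ge5$ for large $n$. If $d$ is fixed, then also $\lambda>(1-\eps)c_\sigma/d$. In this case we pass to a subsequence along which $\sigma$ is constant and $\lambda\to\lambda_0\in(0,c_\sigma)$, and we put $\varphi=\varphi_\sigma(\lambda_0)<\log d$.

\begin{lemma}\label{lem:first}
If $d\to\infty$, then $q\ge(1-o(1))e^{-\mu_L}$ and $\E X\to\infty$. If $d$ is fixed, then $q\ge e^{-(\varphi+o(1))L}$ and $\E X\ge n^{\Omega(1)}$.
\end{lemma}
\begin{proof}
If $d\to\infty$, then $\mu_L\le(1-\eps/2)L\log d$ by~\eqref{eq:muL}. In particular $p\mu_L\to0$, so the bound on $q$ follows from Lemma~\ref{lem:janson}. By~\eqref{eq:EX}, $\E X\ge(1-o(1))d^{\eps L/2}/(2L)\to\infty$.

Let $d$ be fixed, and fix $m$. We bound the weight of the shortcuts that do not belong to the family $\cB$ of any block. If such a shortcut starts at the vertex $u_i$ or $v_i$ of a block, then its other end is at distance at most $k-\min\{i-1,m-i\}$ along the cycle. These shortcuts have weight $O(d^{-\min\{i-1,m-i\}})$, which adds up to $O(1)$ per block, uniformly in $m$. At most $2m$ vertices lie in no block, and the shortcuts at each of them have weight $O(1)$. The total is $O(L/m+m)$. By Harris's inequality and Lemmas~\ref{lem:janson} and~\ref{lem:block},
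$$
q\ge\exp\big(-(\varphi_{\sigma,m}(\lambda_0)+o(1))L-O(L/m+m)\big).
$$
As $m$ is arbitrary, the bound on $q$ follows. The bound on $\E X$ holds by~\eqref{eq:EX}, because $\varphi<\log d$ and $L=2\log_dn+O(1)$.
\end{proof}

\begin{lemma}\label{lem:second}
$\E[X(X-1)]\le(1+o(1))(\E X)^2$.
\end{lemma}
\begin{proof}
Let $C\ne C'$ be cycles of length $L$, and condition on the presence of $H=C\cup C'$. Let $\pi$ be the conditional probability that both cycles are geodesic. Let $\cS$ and $\cS'$ be the families of those shortcuts of $C$ and of $C'$, respectively, that are $H$-links.

A shortcut of $C$ outside $\cS$ either has an internal vertex on $C'$ or is an edge of $C'$. These shortcuts have total weight $O(L^3\lambda/n+Lp)=o(1)$. So $\mu(\cS)=\mu_L-o(1)$, and Harris's inequality gives $q\ge(1-o(1))\Prob(A(\cS))$. The same holds for $\cS'$. Thus
\begin{equation}\label{eq:S}
\Prob(A(\cS)),\ \Prob(A(\cS'))\le(1+o(1))\,q.
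\end{equation}

\medskip\noindent\textbf{Case 1:} $C$ and $C'$ are vertex-disjoint.

By Corollary~\ref{cor:overlap}(ii) and~\eqref{eq:S}, $\pi\le(1+o(1))q^2$. So these pairs contribute at most $(1+o(1))(\E X)^2$.

\medskip
In the remaining cases $C'$ has $j\ge1$ ears with respect to $C$, of total length $\tau$. We shall find bounds of the form $\pi\le q\,r(j,\tau)$. By Lemma~\ref{lem:ears}, the pairs in each case then contribute at most $\Sigma\cdot\E X$, where
$$
\Sigma=\sum_{j,\tau}\left(\frac{K\log^3n}{n}\right)^jd^\tau\,r(j,\tau)
$$
and the sum is over the values of $j$ and $\tau\le L$ that occur in that case. It is enough to show that $\Sigma=o(\E X)$.

\medskip\noindent\textbf{Case 2:} $d\to\infty$.

Let $\cS''$ consist of the members of $\cS'$ with at least one end outside $C$. This family is disjoint from $\cS$. By symmetry, the shortcuts of $C'$ at any one vertex have weight $2\mu_L/L$. Hence $\mu(\cS'')\ge(\tau-j)\mu_L/L-o(1)$. By Corollary~\ref{cor:overlap}(i), the family $\cS\cup\cS''$ has $\Delta=O(L\log^2d/d)=o(\log n)$. By Lemmas~\ref{lem:janson} and~\ref{lem:first}, we may therefore take $r(j,\tau)=n^{o(1)}e^{-(\tau-j)\mu_L/L}$. Since $de^{-\mu_L/L}\ge1$ and $d/n\le n^{-1/3}$,
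$$
\Sigma\le n^{o(1)}\sum_{j,\tau}\left(\frac{Kd\log^3n}{n}\right)^j\left(de^{-\mu_L/L}\right)^{\tau-j}\le n^{-1/3+o(1)}\,d^Le^{-\mu_L}=o(\E X).
$$

\medskip\noindent\textbf{Case 3:} $d$ is fixed and $j\ge2$.

By~\eqref{eq:S} we may take $r(j,\tau)=2$. Since $d^L=O(n^2)$, we get $\Sigma\le n^{o(1)}$, and this is $o(\E X)$ by Lemma~\ref{lem:first}.

\medskip\noindent\textbf{Case 4:} $d$ is fixed and $j=1$.

Label $C'$ so that its vertices outside $C$ are $x_1,\dots,x_{\tau-1}$, and fix $m$. Write $z_+=\max\{z,0\}$. The first $\lfloor(\tau-1-k)_+/m\rfloor$ blocks of $C'$ are disjoint from $C$. Apply Corollary~\ref{cor:overlap}(ii) to $\cS$ and the families of $H$-links of these blocks. By~\eqref{eq:S} and Lemma~\ref{lem:block},
$$
\pi\le q\exp\big(-2(\tau-k)_+\,\varphi_{\sigma,m}(\lambda_0)+o(L)\big).
$$
As $m$ is arbitrary, we may take $r(1,\tau)=n^{o(1)}e^{-2\varphi(\tau-k)_+}$. The logarithm of $d^\tau e^{-2\varphi(\tau-k)_+}$ is increasing on $[0,k]$ and linear on $[k,L]$. Moreover, $2(L-k)\ge L$ and $d^k=O(n)$. Using Lemma~\ref{lem:first}, we conclude that
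$$
\Sigma\le n^{-1+o(1)}\max\big\{d^k,\ d^Le^{-\varphi L}\big\}\le n^{o(1)}+n^{-1+o(1)}\,\E X=o(\E X).\qedhere
$$
\end{proof}

Lemmas~\ref{lem:first} and~\ref{lem:second} give $\operatorname{Var}X=o((\E X)^2)$, so a.a.s.\ $G$ has a geodesic cycle of length $L^-$. Together with Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:bin}.

\section{Concluding remarks and open questions}

In sparse random graphs, the longest geodesic cycle is governed by the typical distance and not by the diameter. The diameter of $\cG_{n,d}$ is a.a.s.\ $\log_{d-1}(n\log n)+O(1)$~\cite{BF}, so twice the diameter exceeds $\gc$ by $2\log_{d-1}\log n+O(1)$. For $\cG(n,p)$ with fixed $d>1$, the diameter exceeds $\log_dn$ by a constant factor~\cite{RW}, whereas $\gc$ stays within a constant of $2\log_dn$.

Our results leave some cases open. Theorem~\ref{thm:bin} does not give the distribution of $\gc$ when $d^{k-1}=(1+o(1))c_\sigma n$. We expect a Poisson law for the number of longest geodesic cycles there, as in the regular case. We do not know a closed form for $c_0$ and $c_1$ when $d$ is fixed. Finally, we have not treated random regular graphs of growing degree, or $\cG(n,p)$ with $np\to1$. In the latter range, it would be interesting to know how $\gc$ grows as one approaches the critical window.

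\end{document}
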